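\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{remark}{\par\smallskip\noindent{\em Remark.} \normalfont}{\par\smallskip}

\title[Hyperbolic orthogonal ring patterns by contraction]
{Hyperbolic orthogonal ring patterns: boundary value problems by contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Bobenko's existence and uniqueness theorem for
the Dirichlet and Neumann boundary value problems for orthogonal ring patterns
in the hyperbolic plane. The tangent of half the opening angle between two
orthogonal rings is a product of two factors, one for each ring. It follows that
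Thurston's adjustment of the radii is a contraction, with the modulus $q$ of the
pattern as its Lipschitz constant. Neither elliptic functions nor a variational
principle are used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

There are two classical ways to find the radii of a circle packing or a circle
pattern. Thurston's algorithm repeatedly changes each radius so that the angles
around its center add up to the required value, see \cite[Appendix~2]{RS87}. It
rests on the monotonicity of the angles, as does the Perron method of Beardon
and Stephenson \cite{BeSt91}. The variational method of Colin de Verdi\`ere
\cite{CdV91}, developed for circle patterns by Bobenko and Springborn
\cite{BSp04}, obtains the radii by minimizing a convex functional.

In an orthogonal ring pattern each circle is replaced by two concentric ones.
Such patterns were studied in the Euclidean plane by Bobenko, Hoffmann and
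R\"orig \cite{BHR24}, and in the sphere and the hyperbolic plane by Bobenko
\cite{Bo24}. The main global result of \cite{Bo24} is Theorem~6.1 there:
hyperbolic ring patterns with prescribed boundary radii, or with prescribed
boundary angles, exist and are unique. It has been applied to discrete surfaces
of constant mean curvature \cite{BHS24} and to the approximation of solutions of
the sinh-Gordon equation \cite{Bu26}.

The proof in \cite{Bo24}, which is the only one known to us, is variational. The
radii are uniformized by Jacobi elliptic functions. Addition theorems then
express the angles by arguments of elliptic functions at complex points, and
these expressions are integrated to a functional. One proves that the functional
is convex, that it grows at infinity, and that its minimizer lies in the range
of the uniformization.

Here all these steps are replaced by one identity and two derivatives. The inner
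and outer radii of a ring are related by $\cosh r=q\cosh R$, where $q<1$ is the
same for all rings. In Section~\ref{sec:patterns} we show that the opening angle
at the center of a ring $j$ towards its neighbor $k$ satisfies
\begin{equation}
\label{eq:intro}
\tan\frac{\alpha_{jk}}{2}=\frac{p(r_k)}{z(r_j)},\qquad
\frac{d\log p}{d\log z}=\frac{q}{\cosh^2 r}\le q,
\end{equation}
where $z=\sinh r+q\sinh R$ and $p=\tanh R+q\tanh r$. So if the values of
$\log p$ at the neighbors of $j$ move by at most $\delta$, the angle sum at $j$
is restored by moving its own $\log z$ by at most $\delta$. This moves its own
$\log p$ by at most $q\delta$. In Section~\ref{sec:bvp} the theorem follows from
Banach's fixed point theorem (Theorem~\ref{thm:bvp}). Negative and infinite
radii are included, and so are mixed boundary conditions.
Section~\ref{sec:limit} treats the circle pattern limit $q=1$.

The iteration is Thurston's. The fact that an order preserving map commuting
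with the addition of constants is nonexpansive is standard \cite{CT80}. The
description of ring patterns by right triangles and angle sums is taken from
\cite{Bo24}, and the vectors representing our rings are, up to a factor, the
vertices of the Koebe nets of \cite{Bo24,BHS24}. B\"ucking \cite{Bu26} obtained
the monotonicity of the opening angle from the elliptic formulas and used it for
barrier arguments. Xiong and Xu \cite{XX26} used elementary trigonometry to
build a convex functional for a different curvature of spherical ring patterns.
To our knowledge, the formulas (\ref{eq:intro}) and the contraction property are
new. The results of \cite{Bo24} on spherical patterns and on integrability are
not considered here.

\section{Hyperbolic orthogonal ring patterns}
\label{sec:patterns}

Let $\Pi$ be a finite union of elementary squares of $\Z^2$, homeomorphic to a
closed disc. Denote by $G$ and $G^*$ the sets of its vertices $(m,n)$ with $m+n$
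even and odd, respectively. The diagonals of the squares turn both sets into
plane graphs. We write $j\sim k$ for neighbors in $G$, and $V(j)$ for the
valence of $j$. A vertex of $G$ is \emph{internal} if $V(j)=4$, and a
\emph{boundary vertex} otherwise.

We use the hyperboloid model
$H^2=\{x\in\R^{2,1}:\la x,x\ra=-1,\ x_0>0\}$. A \emph{frame} $(\ell,\xi,\eta)$
is a point $\ell\in H^2$ with a positively oriented orthonormal basis $\xi,\eta$
of its tangent plane. Rotation of tangent vectors by $\pi/2$ is written as
multiplication by $i$.

A ring consists of two circles $c$ and $C$ with a common center $o$. The inner
radius $r$ carries a sign, and the outer radius $R$ is positive. Two rings are
orthogonal if the inner circle of each meets the outer circle of the other at a
right angle. By Pythagoras' theorem they then have the same modulus $q$, defined
by
\begin{equation}
\label{eq:q}
\cosh r=q\cosh R .
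\end{equation}
Until Section~\ref{sec:limit} we fix $0<q<1$ and regard $R$ as a function of $r$.

We represent a ring by $r$ and the future pointing vector $\nu=o/\cosh r$. Then
\[
\la\nu,\nu\ra=\tanh^2r-1,\qquad
c=\{x:\la x,\nu\ra=-1\},\qquad C=\{x:\la x,q\nu\ra=-1\}.
\]
These formulas also make sense for $r=\pm\infty$, $R=\infty$. In this case $\nu$
is lightlike, and $c$ and $C$ are concentric horocycles. All other rings are
called \emph{finite}.

\begin{definition}
\label{def:pattern}
An \emph{orthogonal ring pattern} consists of rings $(\nu_j,r_j)$ for $j\in G$,
finite at the internal vertices, and frames $(\ell_a,\xi_a,\eta_a)$ for
$a\in G^*$, such that along every edge $aj$ of $\Pi$
\begin{equation}
\label{eq:def}
\begin{aligned}
\nu_j&=\ell_a\pm\tanh r_j\;\xi_a &&\text{if } j=a\pm(1,0),\\
q\nu_j&=\ell_a\pm\tanh R_j\;\eta_a &&\text{if } j=a\pm(0,1).
\end{aligned}
\end{equation}
\end{definition}

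In words, the center $o_j$ is reached from the touching point $\ell_a$ by going
the signed distance $r_j$ in the direction $\pm\xi_a$, or the distance $R_j$ in
the direction $\pm\eta_a$. So the inner circles of the horizontal neighbors of
$a$ touch at $\ell_a$, the outer circles of its vertical neighbors touch there
too, and the two pairs are orthogonal. This is \cite[Definition~2.1]{Bo24} with
its orientation conventions written out; see the remark after
Lemma~\ref{lem:angle}.

The radii will enter only through the two functions
\begin{equation}
\label{eq:zp}
z(r)=\sinh r+q\sinh R,\qquad p(r)=\tanh R+q\tanh r .
\end{equation}

\begin{proposition}
\label{prop:u}
The functions $z$ and $p$ are positive on $\R$. The variable $u=\log z(r)$
defines an increasing bijection of $[-\infty,\infty]$ onto itself. Moreover
$\log p(r)=h(u)$, where $h$ maps $[-\infty,\infty]$ bijectively onto
$I=[\log(1-q),\log(1+q)]$, and for finite $u$
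\begin{equation}
\label{eq:h}
0<h'(u)=\frac{q}{\cosh^2r}\le q .
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{eq:q}) we have $z=\cosh r\,(\tanh R+\tanh r)$. Since
$\tanh R>|\tanh r|$, both $z$ and $p$ are positive. Also
$dR/dr=\tanh r\coth R$, and therefore
\begin{align*}
\frac{dz}{dr}&=\cosh r+q\cosh R\,\tanh r\coth R=z\coth R,\\
\frac{dp}{dr}&=\frac{\tanh r\coth R}{\cosh^2R}+\frac{q}{\cosh^2r}
=\frac{q}{\cosh^2r}\;p\coth R .
\end{align*}
The first line gives $du/dr=\coth R>1$, so $r\mapsto u$ is bijective. The two
lines together give (\ref{eq:h}). Finally $p(\pm\infty)=1\pm q$.
\end{proof}

Let the ring $j$ be finite and let $aj$ be an edge of $\Pi$. Among
$\pm\xi_a,\pm\eta_a$ take the vector that corresponds to the lattice direction
from $j$ to $a$, and move it to $o_j$ by parallel transport along the radius. We
call the result the \emph{spoke} $s_a$ of the ring $j$. The ring and the spoke
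determine the frame at $a$.

\begin{lemma}
\label{lem:angle}
Let $j,a,k,b$ be the vertices of a square in counterclockwise order, with $j$
even and the ring $j$ finite. If (\ref{eq:def}) holds along the four sides, then
the spokes of $j$ satisfy $s_b=e^{i\alpha_{jk}}s_a$, where
\begin{equation}
\label{eq:angle}
\alpha_{jk}=2\arctan\frac{p(r_k)}{z(r_j)}
=2\arctan e^{\,h(u_k)-u_j}\in(0,\pi).
\end{equation}
\end{lemma}

\begin{proof}
Reflecting both the lattice (in a coordinate axis) and $H^2$, we may assume that
$a=j+(1,0)$ and $b=j+(0,1)$. Then
\begin{align*}
s_a&=\cosh r_j\;\xi_a-\sinh r_j\;\ell_a, & is_a&=\eta_a, &
q\nu_k&=\ell_a+\tanh R_k\;\eta_a,\\
s_b&=\cosh R_j\;\eta_b-\sinh R_j\;\ell_b, & is_b&=-\xi_b, &
\nu_k&=\ell_b+\tanh r_k\;\xi_b .
\end{align*}
Project $q\nu_k$ orthogonally to the tangent plane at $o_j$. The first line
gives $As_a$ and the second gives $\bar Bs_b$, where
\[
A=\sinh r_j+i\tanh R_k,\qquad B=q(\sinh R_j+i\tanh r_k).
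\]
Write $s_b=e^{i\alpha}s_a$. Then $A=e^{i\alpha}\bar B$, and by conjugation
$B=e^{i\alpha}\bar A$. Adding these equations we get
$A+B=e^{i\alpha}\,\overline{(A+B)}$. Since $A+B=z(r_j)+ip(r_k)$, the claim
follows.
\end{proof}

For $r_j=+\infty$ and $r_j=-\infty$ we define $\alpha_{jk}$ by the same formula,
which gives $0$ and $\pi$ respectively. The \emph{angle sum} at $j$ is
\[
\Lambda_j=\sum_{k\sim j}\alpha_{jk}\in[0,\pi V(j)] .
\]

\begin{remark}
In \cite{Bo24} one uses the angle $\theta_{jk}$ at $o_j$ from $\ell_a$ to
$\ell_b$. For $r_j<0$ the touching points on the inner circle lie opposite to
their spokes. Hence
\begin{equation}
\label{eq:theta}
\theta_{jk}=\alpha_{jk}\ \text{ if } r_j>0,\qquad
\theta_{jk}=\alpha_{jk}-\pi\ \text{ if } r_j<0 .
\end{equation}
So $\theta_{jk}\in(-\pi,\pi)$ has the sign of $r_j$, which is the orientation
rule of \cite[Section~2]{Bo24}.

Conversely, for finite nonzero radii this rule implies (\ref{eq:def}). Indeed,
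the points $\ell_a\in c_j\cap C_k$ and $\ell_b\in C_j\cap c_k$ are determined by
the two rings up to reflection in the line $o_jo_k$. The right triangle
$o_j\ell_ao_k$ has a larger angle at $o_j$ than the right triangle
$o_j\ell_bo_k$, because $\tanh R_k/|\sinh r_j|>|\tanh r_k|/\sinh R_j$. Thus the
sign of $\theta_{jk}$ decides on which side of the line $\ell_a$ lies, and the
sign of $\theta_{kj}$ does the same for $\ell_b$. Each quadrilateral is
therefore the one described by (\ref{eq:def}). Adjacent quadrilaterals share a
radius, so they induce the same frame at their common touching point.
\end{remark}

It remains to glue the quadrilaterals together. This is the usual monodromy
argument.

\begin{theorem}
\label{thm:closing}
Radii $r:G\to[-\infty,\infty]$ belong to an orthogonal ring pattern if and only
if $\Lambda_j=2\pi$ at all internal vertices. They determine the pattern up to
an orientation preserving isometry.
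\end{theorem}

\begin{proof}
At an internal vertex of a pattern the spokes close up. Hence $\Lambda_j$ is a
multiple of $2\pi$ in the interval $(0,4\pi)$, that is, $\Lambda_j=2\pi$.

Conversely, assume these equations. They force the internal radii to be finite.
Consider a square $j,a,k,b$. Any frame at $a$, and likewise any frame at $b$,
defines by (\ref{eq:def}) two future pointing vectors with
\[
\la\nu_j,\nu_j\ra=-\frac1{\cosh^{2}r_j},\qquad
\la\nu_k,\nu_k\ra=-\frac1{\cosh^{2}r_k},\qquad
\la\nu_j,\nu_k\ra=-\frac1q .
\]
Their Gram determinant is negative, so they span a Lorentzian plane. Any two
such pairs are therefore related by exactly one orientation preserving isometry
of $H^2$. Consequently, for each frame at $a$ there is exactly one frame at $b$
that gives the same $\nu_j$ and $\nu_k$.

This rule transports frames along the edges of $G^*$. Since $\Pi$ is a disc,
$G^*$ is connected, and its bounded faces are the quadrilaterals around the
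internal vertices $j$. Transport around such a face keeps the ring $j$ fixed and,
by Lemma~\ref{lem:angle}, turns the spoke by $\Lambda_j=2\pi$. So it is the
identity, and one initial frame extends uniquely to all of $G^*$. The squares at
an even vertex $j$ form a single fan, so all frames adjacent to $j$ give the same
$\nu_j$. The only choice made was the initial frame.
\end{proof}

\section{Boundary value problems}
\label{sec:bvp}

The Dirichlet problem prescribes $r_j\in[-\infty,\infty]$ at the boundary
vertices. (In \cite{Bo24} this interval is parametrized by $\gamma\in[0,2K]$.)
The Neumann problem prescribes signed cone angles $\Theta_j$ there. In
accordance with (\ref{eq:theta}), it consists of the equations
\begin{equation}
\label{eq:neumann}
\Lambda_j=\Theta_j\ \text{ if }\Theta_j>0,\qquad
\Lambda_j=\Theta_j+\pi V(j)\ \text{ if }\Theta_j<0 .
\end{equation}
For $\Theta_j=0$ the choice of one of the two equations is part of the data.
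These are the equations solved in \cite[Theorems~5.2 and~6.1]{Bo24}.

\begin{theorem}
\label{thm:bvp}
Let $0<q<1$. At each boundary vertex prescribe either the radius
$r_j\in[-\infty,\infty]$ or the angle sum $\Lambda_j\in[0,\pi V(j)]$. Then there
is a hyperbolic orthogonal ring pattern with these data, and it is unique up to
an orientation preserving isometry. In particular, the following problems are
uniquely solvable:
\begin{itemize}
\item the Dirichlet problem, for arbitrary boundary radii;
\item the Neumann problem, for arbitrary $\Theta_j\in(-2\pi,2\pi)$ with
$|\Theta_j|<\pi$ at the vertices of valence $1$.
\end{itemize}
\end{theorem}

\begin{proof}
Prescribe $\Lambda_j=2\pi$ at the internal vertices. By
Theorem~\ref{thm:closing} we have to show that exactly one
$u\in[-\infty,\infty]^G$ meets all the prescriptions.

For $y\in\R^G$ define $U_j(y)\in[-\infty,\infty]$ as follows. If $r_j$ is
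prescribed, put $U_j(y)=\log z(r_j)$. If $\Lambda_j$ is prescribed, let $U_j(y)$
be the solution $x$ of
\begin{equation}
\label{eq:local}
\sum_{k\sim j}2\arctan e^{\,y_k-x}=\Lambda_j .
\end{equation}
It exists and is unique, because the left hand side decreases strictly from
$\pi V(j)$ to $0$ as $x$ runs through $[-\infty,\infty]$. By (\ref{eq:angle}) our
problem is the equation $u=U(h(u))$, with $h$ applied to each component. Since
$h$ is a bijection onto $I$, the substitution $y=h(u)$ turns it into the fixed
point problem for
\[
T:I^G\to I^G,\qquad T(y)_j=h(U_j(y)).
\]

If $r_j$ is prescribed, or if $\Lambda_j\in\{0,\pi V(j)\}$, then $U_j$ is
constant. Otherwise $U_j$ is finite, and (\ref{eq:local}) shows that it is
nondecreasing in each $y_k$ and that $U_j(y+\delta)=U_j(y)+\delta$ for constants
$\delta$. Hence $|U_j(y)-U_j(\tilde y)|\le\|y-\tilde y\|_\infty$. Now
(\ref{eq:h}) gives
\[
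\|T(y)-T(\tilde y)\|_\infty\le q\,\|y-\tilde y\|_\infty .
\]
By Banach's theorem $T$ has exactly one fixed point.

Finally, the assumptions in the Neumann problem give $|\Theta_j|<\pi V(j)$, so
the values (\ref{eq:neumann}) lie in $[0,\pi V(j)]$.
\end{proof}

The proof is also an algorithm. After $N$ steps the error in $y$ is at most
$q^N\log\frac{1+q}{1-q}$, independently of the size of $\Pi$.

\begin{remark}
The sign of $\Theta_j$ selects the equation in (\ref{eq:neumann}), here as in the
proof in \cite{Bo24}. The sign of $r_j$ is part of the solution and cannot be
prescribed in addition. To see this, note that $p(r)\le z(r)$ for $r\ge0$, so
that by (\ref{eq:angle})
\begin{equation}
\label{eq:sum}
\alpha_{jk}+\alpha_{kj}\le\pi\qquad\text{if } r_j,r_k\ge0 .
\end{equation}
If $\Pi$ is a single square and both cone angles are $2\pi/3$, the solution
therefore has a negative radius. Whenever there is a pattern with
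$\sum_k\theta_{jk}=\Theta_j$ in the convention (\ref{eq:theta}), it satisfies
(\ref{eq:neumann}), and so it is the pattern of Theorem~\ref{thm:bvp}.
\end{remark}

\begin{remark}
The fixed point argument uses no property of the graph $G$. If $\Pi$ is only
simply connected, and so consists of discs joined at single vertices, the radii
still exist and are unique. The discs are then laid out one after another by
Theorem~\ref{thm:closing}.
\end{remark}

\section{Circle pattern limit}
\label{sec:limit}

For $q=1$ the rings are circles with radii $r=R\in(0,\infty]$. The growth
estimate in \cite{Bo24} uses $K<\infty$ and does not apply to this case. In fact,
by (\ref{eq:sum}), the Neumann problem now need not have a solution; see
\cite{BSp04} for existence criteria for circle patterns. The Dirichlet problem
remains solvable, and the contraction argument still shows this.

Lemma~\ref{lem:angle} and Theorem~\ref{thm:closing} hold for radii in
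$(0,\infty]$, with the same proofs. We have $z=2\sinh r$, $p=2\tanh r$,
$u\in(-\infty,\infty]$ and
\[
h(u)=u-\tfrac12\log\bigl(1+\tfrac14e^{2u}\bigr),\qquad h(\infty)=\log2 .
\]
The derivative $h'$ is decreasing and less than $1$, but it tends to $1$ as
$u\to-\infty$. So we need a lower bound for $u$.

\begin{proposition}
For $q=1$ and arbitrary boundary radii in $(0,\infty]$ the Dirichlet problem has
a solution, unique up to an orientation preserving isometry.
\end{proposition}

\begin{proof}
Define $U$ and $T$ as before, and put $w_{(m,n)}=m^2-L$ with a constant $L$. At
an internal vertex $j=(m,n)$, two neighbors carry the value $w_j+1+2m$ and two
carry $w_j+1-2m$. Since $\arctan e^t+\arctan e^{-t}=\pi/2$, we get
$U_j(w)=w_j+1$. As $h(u)-u\to0$ for $u\to-\infty$, it follows that
$T(w)_j\ge w_j$ for all large $L$. The same holds at the boundary vertices, where
$T(w)_j$ does not depend on $L$.

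The map $T$ preserves order, so it maps the box $\{y:w\le y\le\log2\}$ into
itself. On this box $U_j\ge\min w$ at all internal vertices. Hence $T$ is a
contraction with constant $h'(\min w)<1$, and it has exactly one fixed point in
the box. Any two fixed points lie in a common box if $L$ is large enough, so they
coincide.
\end{proof}

\end{document}
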